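\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Horoballs and Moebius maps]{On horoballs and Moebius maps between boundaries of CAT(-1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Biswas's theorem that a Moebius homeomorphism between the boundaries of two proper, geodesically complete CAT(-1) spaces is the boundary map of a $(1,\log 2)$-quasi-isometry with $\log 2$-dense image. The proof rests on one observation: if two horoballs meet and both are enlarged by $\frac12\log 2$, then projection to either enlarged horoball maps the other into itself. No space of metrics and no variational argument is needed.

The method also shows that the extension can be chosen with dense image, recovers the isometric extension for trees, and extends a conformal map with bounded integrated Schwarzian to a $(1,\log 2+2\|S(f)\|_\infty)$-quasi-isometry without any lower curvature bound.
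\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several rigidity questions in negative curvature come down to recovering a space from the cross-ratio on its boundary. For example, two closed negatively curved manifolds have the same marked length spectrum exactly when the boundaries of their universal covers are related by an equivariant \emph{Moebius} homeomorphism, meaning one which preserves cross-ratios (see \cite{otal} and \cite[section 5]{biswas1}). One would therefore like to extend Moebius maps to isometries. Bourdon \cite{bourdon2} did so for Moebius embeddings of the boundary of a rank one symmetric space, with maximal curvature $-1$, into the boundary of a CAT(-1) space.

For general CAT(-1) spaces, Biswas found an extension which is isometric up to a universal additive error. A map $F:X\to Y$ is a \emph{$(1,C)$-quasi-isometry} if $|d(F(x),F(x'))-d(x,x')|\le C$ for all $x,x'\in X$. It \emph{extends} $f:\partial X\to\partial Y$ if $F(x_n)\to f(\xi)$ whenever $x_n\to\xi\in\partial X$. A space is \emph{geodesically complete} if each geodesic segment lies in a bi-infinite geodesic. In sections 2 to 4 we give a new proof of \cite[Theorem 1.5]{biswas1}:

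\begin{theorem}[Biswas]\label{main}
Let $f:\partial X\to\partial Y$ be a Moebius homeomorphism, where $X,Y$ are proper, geodesically complete CAT(-1) spaces and $\partial X$ has at least four points. Then there is a $(1,\log 2)$-quasi-isometry $F:X\to Y$ which extends $f$ and whose image is $\log 2$-dense in $Y$.
\end{theorem}

The proof in \cite{biswas1} embeds $Y$ in a space $\mathcal M$ of Moebius equivalent metrics on $\partial Y$, shows that $\mathcal M$ is proper, and takes a point of $Y$ nearest to a given metric. The distance to this point is then bounded by a first variation argument, which uses limiting comparison angles and a uniform expansion of the embedding along geodesics. Biswas later identified the nearest point as a limit of circumcenters \cite{biswas2}, quoting the constant $\log 2$ from \cite{biswas1}. Incerti-Medici \cite{incerti} develops the circumcenter construction for Hadamard manifolds. A version of $\mathcal M$ is identified with the injective hull in \cite{biswas3}, which treats more general hyperbolic spaces with an error proportional to the hyperbolicity constant.

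Our proof minimizes nothing, and can be seen in the upper half-plane. The horoball $\{\operatorname{Im}z\ge1\}$ is tangent to a horoball of Euclidean diameter $1$. Enlarged by $\frac12\log2$, these become $\{\operatorname{Im}z\ge1/\sqrt2\}$ and a disc of diameter $\sqrt2$, whose Euclidean center lies on the line $\operatorname{Im}z=1/\sqrt2$. So a point in the lower half of the disc stays in the disc when it is pushed vertically up to that line. By comparison the same holds in every CAT(-1) space (Lemma \ref{projection}). Given finitely many horoballs which meet in pairs, we can therefore walk into their enlargements one after another without losing any of the earlier ones. Now $f$ carries the horoballs of $X$ through a point $x$ to horoballs of $Y$ which meet in pairs, and $F(x)$ may be taken to be \emph{any} point common to their enlargements.

Successive projection is a classical way to prove the Helly property for subtrees of a tree. Coarse Helly theorems in Gromov hyperbolic spaces, with error a multiple of the hyperbolicity constant, are found in \cite{chepoi1}, \cite{lang}, \cite{chepoi2} and \cite{breuillard}. What we add is that, for horoballs enlarged by $\frac12\log2$, the tree argument works with no further error. The steps surrounding this observation are adapted from \cite{biswas1}. Lemma \ref{matching} is an additive form of the Geometric Mean-Value Theorem there, and the formula (\ref{distance}) and the use of antipodes in Lemma \ref{onesided} also come from that paper. We prove all three, and assume only standard facts about CAT(-1) spaces. Our extension involves a choice, so we do not recover the naturality and H\"older continuity obtained in \cite{biswas2}.

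Section 5 contains three complements, none of which is needed for Theorem \ref{main}. The abstract of \cite{biswas1} gives the density constant as $\frac12\log2$. That form of the theorem is contained in the following:

\begin{theorem}\label{dense}
In Theorem \ref{main}, the map $F$ can be chosen with dense image.
\end{theorem}

For trees no enlargement is needed, and we recover \cite[Theorem 1.6]{biswas1}:

\begin{theorem}[Biswas]\label{trees}
If the spaces $X,Y$ in Theorem \ref{main} are metric trees, then $F$ can be chosen to be a surjective isometry.
\end{theorem}

Finally, the argument applies to conformal maps, with an error controlled by the integrated Schwarzian $S(f)$ of \cite{biswas1}:

\begin{theorem}\label{conformal}
Let $X,Y$ be as in Theorem \ref{main}, with no isolated points in their boundaries, and let $f:\partial X\to\partial Y$ be a conformal homeomorphism with $s=\|S(f)\|_\infty<\infty$. Then $f$ extends to a $(1,\log2+2s)$-quasi-isometry with $(\log2+s)$-dense image.
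\end{theorem}

In \cite[Theorem 1.7]{biswas1} the constant is $\log2+12s$, the derivative of $f$ is assumed continuous, and $X$ is a manifold of pinched negative curvature.

\section{Busemann functions and Moebius maps}

\subsection{Definitions}

Let $X$ be a proper CAT(-1) space. References for this subsection are \cite{bourdon1} and \cite[II.8, III.H.3]{bridson}. We write $[x,\xi)$ for the ray from $x\in X$ to $\xi\in\partial X$, and $(\xi\eta)$ for the geodesic joining distinct points $\xi,\eta\in\partial X$.

We use the CAT(-1) inequality in the following form. If $x,p,q\in X$, $z\in[x,p]$, $r=d(x,p)$ and $t=d(x,z)$, then
\begin{equation}\label{cat}
\sinh r\,\cosh d(z,q)\le\sinh(r-t)\cosh d(x,q)+\sinh t\,\cosh d(p,q).
\end{equation}
Indeed equality holds for a comparison triangle in $\mathbb H^2$, where $\cosh d(\cdot,q)$ solves $h''=h$ along geodesics.

A \emph{Busemann function centered at} $\xi\in\partial X$ is a function
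$$
b_\xi(x)=\lim_{r\to\infty}\bigl(d(x,\gamma(r))-r\bigr)+\text{constant},
$$
where $\gamma$ is a ray ending at $\xi$. Its sublevel sets are the \emph{horoballs} centered at $\xi$. It is determined by $\xi$ up to an additive constant, is $1$-Lipschitz, and decreases at unit speed along every ray to $\xi$. If $X$ is geodesically complete, then prolonging $[x,x']$ beyond $x'$ shows that
\begin{equation}\label{distance}
d(x,x')=\max_{\xi\in\partial X}\bigl(b_\xi(x)-b_\xi(x')\bigr).
\end{equation}
In that case every ray also lies in a bi-infinite geodesic, since local geodesics are geodesics.

The Gromov product $(p|q)_x=\frac12(d(x,p)+d(x,q)-d(p,q))$ extends continuously to $p,q\in X\cup\partial X$. For $\xi\ne\eta$ the quantity $b_\xi(x)+b_\eta(x)-2(\xi|\eta)_x$ is independent of $x$. As $(\xi|\eta)_x$ is nonnegative and vanishes for $x\in(\xi\eta)$, this gives
\begin{equation}\label{sum}
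b_\xi(x)+b_\eta(x)=\min(b_\xi+b_\eta)+2(\xi|\eta)_x,
\end{equation}
and the minimum is attained at every point of $(\xi\eta)$.

Fix $o\in X$. A sequence $x_n\in X$ converges to $\xi\in\partial X$ if and only if $(x_n|\xi)_o\to\infty$. Since $2(x|\xi)_o=d(o,x)+b_\xi(o)-b_\xi(x)$, this reads
\begin{equation}\label{convergence}
x_n\to\xi\quad\Longleftrightarrow\quad d(o,x_n)-b_\xi(x_n)\to+\infty.
\end{equation}
In particular, a sequence going to infinity within a horoball converges to its center. Hence two horoballs with distinct centers have bounded, and so compact, intersection.

The \emph{visual metric} at $x$ is $\rho_x(\xi,\eta)=e^{-(\xi|\eta)_x}$, and the \emph{cross-ratio} of four distinct boundary points is
$$
[\xi,\xi',\eta,\eta']=\frac{\rho_x(\xi,\eta)\,\rho_x(\xi',\eta')}{\rho_x(\xi,\eta')\,\rho_x(\xi',\eta)}.
$$
By (\ref{sum}) it does not depend on $x$.

\subsection{Matching Busemann functions}

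Let $X,Y,f$ be as in Theorem \ref{main}. For each $\xi\in\partial X$ choose Busemann functions $b_\xi$ on $X$ and $b'_\xi$ on $Y$, centered at $\xi$ and $f(\xi)$ respectively.

\begin{lemma}\label{matching}
After adding a suitable constant to each $b'_\xi$, we have
\begin{equation}\label{match}
\min_Y(b'_\xi+b'_\eta)=\min_X(b_\xi+b_\eta)\qquad\text{for all }\xi\ne\eta.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $k(\xi,\eta)$ be the left side of (\ref{match}) minus the right side. By (\ref{sum}),
\begin{equation}\label{crossratio}
2\log\frac{[f(\xi),f(\xi'),f(\eta),f(\eta')]}{[\xi,\xi',\eta,\eta']}
=k(\xi,\eta)+k(\xi',\eta')-k(\xi,\eta')-k(\xi',\eta),
\end{equation}
and this vanishes because $f$ is Moebius. Taking $\xi'=\zeta$, we see that for distinct $\xi,\eta,\zeta$ the number
$$
u(\xi)=\tfrac12\bigl(k(\xi,\eta)+k(\xi,\zeta)-k(\eta,\zeta)\bigr)
$$
is unchanged when $\eta$ is replaced by a fourth point $\eta'$. Being symmetric in $\eta$ and $\zeta$, it depends only on $\xi$. Computing $u(\xi)$ and $u(\eta)$ from the same triple gives $u(\xi)+u(\eta)=k(\xi,\eta)$. Now replace $b'_\xi$ by $b'_\xi-u(\xi)$. $\diamond$

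\section{Projections to horoballs and the Helly property}

In this section $X$ is any proper CAT(-1) space with at least two boundary points. The first lemma is the observation described in the introduction, stated for the enlarged horoballs $\{b_\xi\le0\}$ and $\{b_\eta\le0\}$.

\begin{lemma}\label{projection}
Let $b_\xi,b_\eta$ be Busemann functions with distinct centers such that $\min(b_\xi+b_\eta)\le-\log2$. Suppose that $b_\eta(x)\le0<b_\xi(x)$, and let $z$ be the point of $[x,\xi)$ where $b_\xi(z)=0$. Then $b_\eta(z)\le0$.
\end{lemma}

\noindent{\bf Proof:} Put $t=b_\xi(x)=d(x,z)$. Let $p\in[x,\xi)$ and $q\in[x,\eta)$ be at distance $r>t$ from $x$. As $r\to\infty$,
$$
d(z,q)-r\to b_\eta(z)-b_\eta(x),\qquad d(p,q)-2r\to-2(\xi|\eta)_x.
$$
Multiplying (\ref{cat}) by $4e^{-2r}$ and passing to the limit, we get
$$
e^{b_\eta(z)-b_\eta(x)}\le e^{-t}+2e^{-2(\xi|\eta)_x}\sinh t.
$$
By (\ref{sum}) and the hypothesis, $2e^{-2(\xi|\eta)_x}\le e^{-t-b_\eta(x)}$. Since $e^{b_\eta(x)}\le1\le\cosh t$, it follows that
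$$
e^{b_\eta(z)}\le e^{-t}\bigl(e^{b_\eta(x)}+\sinh t\bigr)\le e^{-t}(\cosh t+\sinh t)=1.\qquad\diamond
$$

From now on we write $c=\frac12\log2$. The next statement takes the place of \cite[Theorem 6.1]{biswas1}. Its hypothesis says that the horoballs $\{b_\xi\le0\}$ meet in pairs.

\begin{prop}\label{helly}
For each $\xi\in\partial X$ let $b_\xi$ be a Busemann function centered at $\xi$, and suppose that $\min(b_\xi+b_\eta)\le0$ whenever $\xi\ne\eta$. Then there is a point $x\in X$ with $b_\xi(x)\le c$ for all $\xi$.
\end{prop}

\noindent{\bf Proof:} Let $H_\xi=\{b_\xi\le c\}$. Lemma \ref{projection} applies to any two of the functions $b_\xi-c$. So if $x$ lies in $H_{\eta_1}\cap\dots\cap H_{\eta_n}$ but not in $H_\xi$, then the point where $[x,\xi)$ enters $H_\xi$ lies in all $n+1$ of these horoballs. By induction, any finitely many of the closed sets $H_\xi$ have a common point. Any two of them have compact intersection, so they all have a common point. $\diamond$

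\section{Almost isometric extension of Moebius maps}

Let $X,Y,f$ be as in Theorem \ref{main}, and fix Busemann functions satisfying (\ref{match}). The roles of $X$ and $Y$ are then symmetric.

\begin{definition}
Points $x\in X$ and $y\in Y$ are partners if $|b'_\xi(y)-b_\xi(x)|\le c$ for all $\xi\in\partial X$.
\end{definition}

\begin{lemma}\label{onesided}
If $b'_\xi(y)-b_\xi(x)\le c$ for all $\xi$, then $x$ and $y$ are partners.
\end{lemma}

\noindent{\bf Proof:} Given $\xi$, choose $\eta$ with $x\in(\xi\eta)$. Then $b_\xi+b_\eta$ attains its minimum at $x$, so (\ref{match}) gives $b_\xi(x)+b_\eta(x)\le b'_\xi(y)+b'_\eta(y)$. Hence $b_\xi(x)-b'_\xi(y)\le b'_\eta(y)-b_\eta(x)\le c$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Let $x\in X$. By (\ref{match}), $\min(b'_\xi+b'_\eta)\le b_\xi(x)+b_\eta(x)$ for $\xi\ne\eta$, so Proposition \ref{helly} applies to the Busemann functions $b'_\xi-b_\xi(x)$ on $Y$. By Lemma \ref{onesided}, the point it provides is a partner of $x$. By symmetry, every point of $Y$ also has a partner. Let $F:X\to Y$ be any map which sends each point to one of its partners.

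If $x,y$ are partners and $x',y'$ are partners, then $b'_\xi(y)-b'_\xi(y')$ and $b_\xi(x)-b_\xi(x')$ differ by at most $2c$ for each $\xi$. Taking maxima over $\xi$ and using (\ref{distance}) in both spaces, we obtain
\begin{equation}\label{distortion}
|d(y,y')-d(x,x')|\le2c=\log2.
\end{equation}
Thus $F$ is a $(1,\log2)$-quasi-isometry. If $y\in Y$ and $x$ is a partner of $y$, then (\ref{distortion}) with $x'=x$ and $y'=F(x)$ gives $d(y,F(x))\le\log2$. So the image of $F$ is $\log2$-dense.

Finally, let $x_n\to\xi\in\partial X$ and fix $o\in X$. By (\ref{convergence}) in $X$,
$$
d(F(o),F(x_n))-b'_\xi(F(x_n))\ge d(o,x_n)-b_\xi(x_n)-3c\to+\infty,
$$
so $F(x_n)\to f(\xi)$ by (\ref{convergence}) in $Y$. $\diamond$

\section{Dense images, trees, and conformal maps}

We begin by using the freedom left in the choice of $F$.

\medskip

\noindent{\bf Proof of Theorem \ref{dense}:} Let $U\subset Y$ be the set of points with infinitely many partners.

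\medskip

\noindent{\bf Claim.} If $x\in X$ has two distinct partners $y,y'$, then $y\in\overline U$.

\medskip

\noindent{\bf Proof of Claim:} Let $r=d(y,y')$, and let $z\in[y,y']$ be at distance $t\in(0,r)$ from $y$. Apply (\ref{cat}) to this segment, divide by $\cosh d(y,q)$, and let $q\to f(\xi)$ along a ray. This yields
$$
e^{b'_\xi(z)}\sinh r\le e^{b'_\xi(y)}\sinh(r-t)+e^{b'_\xi(y')}\sinh t\le e^{b_\xi(x)+c}\bigl(\sinh(r-t)+\sinh t\bigr).
$$
Since $\sinh(r-t)+\sinh t<\sinh r$, there is an $\epsilon>0$ such that $b'_\xi(z)-b_\xi(x)\le c-\epsilon$ for all $\xi$. By Lemma \ref{onesided}, every point within $\epsilon$ of $x$ is a partner of $z$. Thus $z\in U$, and letting $t\to0$ proves the Claim.

\medskip

As $Y$ is proper, $U$ has a countable dense subset $\{y_n\}$. Choose inductively pairwise distinct partners $x_n$ of the points $y_n$, and choose $F$ as in section 4 with $F(x_n)=y_n$. The closure of $F(X)$ then contains $\overline U$. If $y\notin\overline U$ and $x$ is a partner of $y$, then by the Claim $x$ has no other partner, so $F(x)=y$. $\diamond$

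\medskip

\noindent{\bf Proof of Theorem \ref{trees}:} In a tree, Lemma \ref{projection} holds under the weaker hypothesis $\min(b_\xi+b_\eta)\le0$. Indeed $[x,\xi)\subset[x,\eta)\cup(\xi\eta)$. If $z\in[x,\eta)$ then $b_\eta(z)\le b_\eta(x)\le0$, while if $z\in(\xi\eta)$ then $b_\eta(z)=b_\xi(z)+b_\eta(z)=\min(b_\xi+b_\eta)\le0$. Hence Proposition \ref{helly} and the arguments of section 4 hold with $c=0$. The resulting extension preserves distances and is onto. $\diamond$

\medskip

We turn to conformal maps, with the definitions of \cite{biswas1}. A homeomorphism $f:\partial X\to\partial Y$ between boundaries without isolated points is \emph{conformal} if
$$
df_{x,y}(\xi)=\lim_{\eta\to\xi}\frac{\rho_y(f(\xi),f(\eta))}{\rho_x(\xi,\eta)}
$$
exists in $(0,\infty)$ for all $\xi\in\partial X$, $x\in X$ and $y\in Y$. Its \emph{integrated Schwarzian} is
$$
S(f)(\xi,\eta)=-\log\bigl(df_{x,y}(\xi)\,df_{x,y}(\eta)\bigr),\qquad x\in(\xi\eta),\ y\in(f(\xi)f(\eta)).
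$$
It measures exactly the failure of (\ref{match}):

\begin{lemma}\label{schwarzian}
Let $f$ be conformal, and let $b_\xi,b'_\xi$ be Busemann functions centered at $\xi,f(\xi)$. After adding a suitable constant to each $b'_\xi$, we have
$$
\min_Y(b'_\xi+b'_\eta)-\min_X(b_\xi+b_\eta)=S(f)(\xi,\eta)\qquad\text{for all }\xi\ne\eta.
$$
\end{lemma}

\noindent{\bf Proof:} For fixed $x,x'$, the difference $b_\eta(x)-b_\eta(x')$ is continuous in $\eta$. So by (\ref{sum}), $\rho_{x'}(\xi,\eta)/\rho_x(\xi,\eta)\to e^{b_\xi(x)-b_\xi(x')}$ as $\eta\to\xi$, and similarly in $Y$. Therefore $\log df_{x,y}(\xi)+b'_\xi(y)-b_\xi(x)$ is independent of $x$ and $y$. Normalize $b'_\xi$ so that it is zero. Now add the resulting identities for $\xi$ and $\eta$, taking $x\in(\xi\eta)$ and $y\in(f(\xi)f(\eta))$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{conformal}:} Normalize as in Lemma \ref{schwarzian}. Given $x\in X$, Proposition \ref{helly} applies to the functions $b'_\xi-b_\xi(x)-s/2$ on $Y$. It gives a point $F(x)$ such that
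$$
v_x(\xi):=b'_\xi(F(x))-b_\xi(x)\le c+s/2\qquad\text{for all }\xi.
$$
Given $\xi$, choose $\eta$ with $x\in(\xi\eta)$. Then $v_x(\xi)+v_x(\eta)\ge S(f)(\xi,\eta)\ge-s$, so $v_x(\xi)\ge-c-3s/2$. Thus all the numbers $v_x(\xi)$ lie in one interval of length $2c+2s$. As in section 4, (\ref{distance}) shows that $F$ is a $(1,\log2+2s)$-quasi-isometry, and (\ref{convergence}) shows that it extends $f$.

Given $y\in Y$, Proposition \ref{helly} applied in $X$ gives in the same way a point $x$ with $b_\xi(x)-b'_\xi(y)\le c+s/2$ for all $\xi$. Then $b'_\xi(F(x))-b'_\xi(y)\le2c+s$ for all $\xi$, and (\ref{distance}) gives $d(F(x),y)\le\log2+s$. $\diamond$

\begin{thebibliography}{CDV16}

\bibitem[BF18]{breuillard} E. Breuillard and K. Fujiwara. On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. arXiv:1804.00748, 2018.

\bibitem[BH99]{bridson} M. R. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

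\bibitem[Bis15]{biswas1} K. Biswas. On Moebius and conformal maps between boundaries of CAT(-1) spaces. \emph{Ann. Inst. Fourier}, 65(3):1387--1422, 2015. Statement numbers refer to arXiv:1203.6212.

\bibitem[Bis21]{biswas3} K. Biswas. Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces. arXiv:2109.03725, 2021.

\bibitem[Bis24]{biswas2} K. Biswas. Circumcenter extension of Moebius maps to CAT(-1) spaces. \emph{Ann. Inst. Fourier}, 74(1):235--255, 2024.

\bibitem[Bou95]{bourdon1} M. Bourdon. Structure conforme au bord et flot g\'eod\'esique d'un CAT(-1)-espace. \emph{Enseign. Math.}, 41:63--102, 1995.

\bibitem[Bou96]{bourdon2} M. Bourdon. Sur le birapport au bord des CAT(-1)-espaces. \emph{Publ. Math. IH\'ES}, 83:95--104, 1996.

\bibitem[CDV16]{chepoi2} V. Chepoi, F. F. Dragan and Y. Vax\`es. Core congestion is inherent in hyperbolic networks. arXiv:1605.03059, 2016.

\bibitem[CE07]{chepoi1} V. Chepoi and B. Estellon. Packing and covering $\delta$-hyperbolic spaces by balls. In \emph{APPROX-RANDOM 2007}, Lecture Notes in Comput. Sci. 4627, pages 59--73. Springer, 2007.

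\bibitem[IM20]{incerti} M. Incerti-Medici. Circumcenter extension maps for non-positively curved spaces. arXiv:2001.11472, 2020.

\bibitem[Lan13]{lang} U. Lang. Injective hulls of certain discrete metric spaces and groups. \emph{J. Topol. Anal.}, 5:297--331, 2013.

\bibitem[Ota92]{otal} J.-P. Otal. Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative. \emph{Rev. Mat. Iberoamericana}, 8:441--456, 1992.

\end{thebibliography}

\end{document}
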